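# The Baird–Danielo soliton ansatz from two Bochner identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baird and Danielo showed that four equations on a surface produce a three-dimensional Ricci soliton. We give a short, self-contained proof that uses no curvature formula for submersions and computes no connection coefficient of the three-manifold. Two of the equations say that the error in the gradient soliton equation is $\beta\odot\xi^\flat$, where $\xi$ is a Killing field and $\beta$ is an explicit 1-form. The other two say that $\beta$ is closed, so that the error is a Lie derivative of the metric.

## 1. The theorem

A metric $g$ is a *Ricci soliton* with constant $A$ if there is a vector field $E$ with
$$\operatorname{Ric}+\tfrac12\mathcal L_Eg+Ag=0. \tag{1}$$
All data are smooth. We write $\Delta=\operatorname{tr}\nabla^2$ and $a\odot b=\frac12(a\otimes b+b\otimes a)$.

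Let $(N,h)$ be a Riemannian surface with Gauss curvature $K$, area form $\omega$ and Hodge star $*$. Let $M=N\times(-\delta,\delta)$. Functions and covariant tensors on $N$ are identified with their pullbacks to $M$. A vector is *vertical* if it is tangent to the interval factor.

**Theorem** (Baird–Danielo [BD, Theorem 1.1]). *Let $A\in\mathbb R$, and let $\lambda,\rho,\nu>0$ and $\psi\ge0$ be functions on $N$ such that*

$$K+\tfrac12\big(\Delta\ln(\lambda^2\nu)-|d\ln\rho|^2\big)+\frac{A-\psi}{\lambda^2}=0, \tag{i}$$

$$\Delta\ln(\rho^2\nu\psi^{-1/2})+|d\ln\rho|^2-\tfrac14|d\ln\psi|^2+\tfrac12\langle d\ln\psi,d\ln\nu\rangle+\frac{\psi+A}{\lambda^2}=0\quad\text{where }\psi>0, \tag{iia}$$

$$c:=\lambda^2\big(\Delta\ln\rho-\langle d\ln\rho,d\ln\nu\rangle\big)+\psi+A\quad\text{is constant}, \tag{iib}$$

$$\nabla^2\ln\nu+2\,d\ln\lambda\odot d\ln\nu-(d\ln\rho)^2=\alpha h\quad\text{for some function }\alpha. \tag{u}$$

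*Put $\sigma=\sqrt{2\psi}$. Let $\theta$ be a 1-form on $M$, nowhere zero on the vertical direction, with*
$$d\theta+d\ln\rho\wedge\theta=\sigma\lambda^{-2}\omega. \tag{2}$$
*Then $g=\lambda^{-2}h+\theta^2$ is a Ricci soliton with constant $A$ on every open set $W\subset M$ with $H^1(W;\mathbb R)=0$. In particular this holds locally, and on all of $M$ if $N$ is simply connected.*

*More precisely, let $\xi$ be the vertical field with $\rho\,\theta(\xi)=1$. The form*
$$\beta=c\rho\,\theta-\rho^2\nu\,{*d}\Big(\frac{\sigma}{\rho\nu}\Big)$$
*is closed on $M$, and wherever $\beta=dF$, the field $E=\nabla^g\ln(\nu/\rho)-F\xi$ solves (1).*

Equation (2) forces $\sigma$ to be smooth, even if $\psi$ has zeros. If $\psi\equiv0$, then $\beta=c\rho\theta$ and no orientation is needed, since all our computations are local.

The topological proviso is not written in the statement in [BD], but the proof there also constructs $E$ "on a simply connected domain". Section 4 shows that it cannot be dropped.

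### Previous work

The only proof of the theorem that I know of is the original one. It computes the Ricci tensor of a general semi-conformal submersion from the curvature formulas of Baird and Wood [BW, §11.2]. It then specializes and rewrites each term on the surface. This takes seventeen auxiliary statements (2.1–2.9 and 4.1–4.8 in the arXiv version). Related four-dimensional work [BP, BV] also proceeds through componentwise curvature formulas.

One could shorten that argument by quoting the O'Neill or Kaluza–Klein formulas [Be, Chapter 9]. This moves the curvature computation into the citation.

### What is new

The contribution is the proof. It reduces the theorem to a single identity, (5) below, and obtains that identity from one Lie derivative and two exterior derivatives. The only curvature facts used on $M$ are the Ricci identity and Bochner's formula, which hold on every Riemannian manifold. Nothing from [BD] or [BW] is used.

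The ingredients are classical. The weighted Bochner formula is due to Bakry and Émery [BE]. Comparing weighted Ricci tensors across a submersion is an idea of Lott [L1], who does it using O'Neill's formula. Reading curvature from pulled-back closed 1-forms is in the spirit of work of Micheli, Michor and Mumford; see [M, §5.2]. Computing $\operatorname{Ric}(\xi,\cdot)$ from $d\xi^\flat$ is familiar from Geroch's reduction [G].

## 2. Two general identities

For a function $u$ on any Riemannian manifold, put
$$\operatorname{Ric}_u=\operatorname{Ric}+\nabla^2u,\qquad \Delta_uv=\Delta v-\langle du,dv\rangle .$$

**Functions.** For every function $v$,
$$\tfrac12\Delta_u|dv|^2-\langle dv,d\Delta_uv\rangle=|\nabla^2v|^2+\operatorname{Ric}_u(\nabla v,\nabla v). \tag{B1}$$
For $u=0$ this is Bochner's formula. The terms containing $u$ agree by the product rule:
$$\langle dv,d\langle du,dv\rangle\rangle-\tfrac12\langle du,d|dv|^2\rangle=\nabla^2u(\nabla v,\nabla v).$$

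**Killing fields.** If $\xi$ is Killing and $\xi u=0$, then
$$2\operatorname{Ric}_u(\xi,\cdot)=e^u\,d^*(e^{-u}d\xi^\flat). \tag{B2}$$
Indeed, $(d\xi^\flat)_{ij}=-2\nabla_j\xi_i$, so the right side is $2\nabla^i\nabla_j\xi_i-2(\nabla^iu)\nabla_j\xi_i$. The first term is $2R_{ij}\xi^i$, by the Ricci identity and $\operatorname{div}\xi=0$. The second is $2\xi^i\nabla_j\nabla_iu$, by differentiating $\xi u=0$.

## 3. Proof of the theorem

### Step 1. Setup

Replace $h$ by $\lambda^{-2}h$. This has the following standard effects:

- $\Delta$ and inner products of 1-forms are multiplied by $\lambda^2$;
- $\omega$ becomes $\lambda^{-2}\omega$, and $*$ on 1-forms is unchanged;
- $K$ becomes $\lambda^2(K+\Delta\ln\lambda)$;
- $\nabla^2v$ becomes $\nabla^2v+2\,d\ln\lambda\odot dv$ plus a multiple of $h$.

The hypotheses become those with $\lambda=1$, while $g$, $c$ and $\beta$ are unchanged. So assume $\lambda=1$, and put
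$$r=\ln\rho,\qquad n=\ln\nu,\qquad u=n-r,\qquad q=\frac{\sigma}{\rho\nu},\qquad \eta=\rho\theta .$$
Then
$$d\eta=\rho\sigma\omega,\qquad c=\Delta r-\langle dr,dn\rangle+\psi+A,\qquad \beta=c\eta-\rho^2\nu\,{*dq}. \tag{3}$$
Equations (i) and (u) say that the trace and the trace-free part of
$$T=\nabla^2n-(dr)^2+(K-\psi+A)h \tag{4}$$
vanish. Here and below, unmarked operators are those of $h$.

Since $\eta(\xi)=1$ and $\iota_\xi d\eta=0$, Cartan's formula gives $\mathcal L_\xi\eta=0$. Hence $\xi$ is a Killing field of $g=h+\rho^{-2}\eta^2$, with $\xi^\flat=\rho^{-2}\eta=\theta/\rho$.

We claim that
$$\boxed{\ \operatorname{Ric}^g_u+Ag=T+\beta\odot\xi^\flat .\ } \tag{5}$$
Both sides are symmetric. It therefore suffices to compare them on $(X,X)$ for $X$ horizontal, meaning $\theta(X)=0$, and on $(\xi,\cdot)$.

### Step 2. Horizontal vectors

Let $v$ be a function on $N$. Its $g$-gradient $X$ is the horizontal lift of its $h$-gradient, and every horizontal vector is a value of such an $X$. By (2),
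$$\mathcal L_X\theta=\iota_Xd\theta=\sigma\,{*dv}-\langle dr,dv\rangle\,\theta .$$
Consequently
$$\nabla_g^2v=\tfrac12\mathcal L_X(h+\theta^2)=\nabla^2v+\sigma\,{*dv}\odot\theta-\langle dr,dv\rangle\,\theta^2 . \tag{6}$$
The three terms are mutually orthogonal. Taking the squared norm and the trace gives
$$|\nabla^2_gv|^2=|\nabla^2v|^2+\psi|dv|^2+\langle dr,dv\rangle^2,\qquad \Delta^gv=\Delta v-\langle dr,dv\rangle .$$

The second equation says that $\Delta^g_u=\Delta^h_n$ on all functions on $N$. Hence **the left side of (B1) is the same for $(M,g,u)$ as for $(N,h,n)$**. Equating the right sides gives
$$\operatorname{Ric}^g_u(X,X)=(Kh+\nabla^2n)(X,X)-\psi|X|^2-dr(X)^2 .$$
Since $\xi^\flat(X)=0$, this is (5) on $(X,X)$.

### Step 3. The Killing direction

Orient $M$ by $\omega\wedge\theta$. Its Hodge star satisfies $\star\omega=\theta$ and $\star(a\wedge\theta)=-{*a}$ for 1-forms $a$ on $N$. On 2-forms, $d^*=\star d\star$. Using (3) and $e^{-u}=\rho/\nu$, we compute in turn
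$$
\begin{aligned}
d\xi^\flat&=\rho^{-1}(\sigma\omega-2\,dr\wedge\theta),\\
e^{-u}\star d\xi^\flat&=q\eta+2\nu^{-1}{*dr},\\
d(e^{-u}\star d\xi^\flat)&=\rho\,dq\wedge\theta+2\nu^{-1}\big(\psi+\Delta r-\langle dr,dn\rangle\big)\,\omega .
\end{aligned}
$$
The last bracket is $c-A$. Applying $e^u\star$ and using (B2), we get
$$2(\operatorname{Ric}^g_u+Ag)(\xi,\cdot)=2c\,\xi^\flat-\nu\,{*dq}=\beta(\xi)\,\xi^\flat+|\xi|^2\beta ,$$
because $\beta(\xi)=c$ and $|\xi|^2=\rho^{-2}$. Since $T(\xi,\cdot)=0$, this completes the proof of (5).

### Step 4. The form $\beta$ is closed

By (3),
$$d\beta=dc\wedge\eta+\big[c\rho\sigma\omega-d(\rho^2\nu\,{*dq})\big]. \tag{7}$$
The first term vanishes by (iib). Where $\sigma>0$, put $s=\ln\sigma$. Then $-\rho^2\nu\,dq=e^{r+s}\,d(r+n-s)$, so the bracket in (7) is $\rho\sigma\omega$ times
$$
\begin{aligned}
&c+\Delta(r+n-s)+\langle d(r+s),d(r+n-s)\rangle\\
&\qquad=\Delta(2r+n-s)+|dr|^2-|ds|^2+\langle ds,dn\rangle+\psi+A .
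\end{aligned}
$$
This vanishes by (iia), since $ds=\frac12d\ln\psi$. The bracket also vanishes on the interior of $\{\sigma=0\}$, and hence everywhere by continuity.

### Conclusion

We have $T=0$ and $d\beta=0$. On an open set $W$ with $H^1(W;\mathbb R)=0$, write $\beta=dF$. Since $\xi$ is Killing, $\frac12\mathcal L_{F\xi}\,g=dF\odot\xi^\flat$. So (5) reads
$$\operatorname{Ric}^g+\tfrac12\mathcal L_{\nabla^gu}\,g+Ag=\tfrac12\mathcal L_{F\xi}\,g .$$
This is (1) with $E=\nabla^gu-F\xi$. ∎

## 4. Complements

Nothing in this section is needed for the proof. We keep the normalization $\lambda=1$.

### The topological proviso cannot be dropped

Soliton fields need not descend to quotients (compare [L2, §2.1]), and this happens within the ansatz. Let $N$ be a hyperbolic surface with a closed, non-exact 1-form $\gamma$. The data
$$\rho=\nu=1,\qquad \psi=0,\qquad A=1,\qquad \theta=dt+\gamma$$
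satisfy (i), (iia), (iib), (u) and (2). Suppose that a vector field $E$ solves (1) on all of $M$, with some constant $A'$.

Locally $\theta=dz$, $g=h+dz^2$ and $\operatorname{Ric}=-h$. Write $E=Y+f\partial_z$ with $Y$ horizontal. The function $f=\theta(E)$ is globally defined. Equation (1) becomes
$$\tfrac12\mathcal L_Yh=(1-A')h\ \text{ on each slice},\qquad \partial_zY=-\nabla^hf,\qquad \partial_zf=-A'.$$
A homothetic field of a hyperbolic metric is Killing, so $A'=1$. On each slice, $\nabla^hf=-\partial_zY$ is then both a gradient and a Killing field. It is therefore parallel, and so zero because $K\ne0$. Thus $df=-\theta$ on $M$. Restricting to $t=0$ shows that $\gamma$ is exact, a contradiction.

### An explicit global choice of $\theta$

Suppose the four surface equations hold, $\sigma$ is smooth and $c\neq0$. Define
$$\rho\,\theta=dt+c^{-1}\rho^2\nu\,{*dq}.$$
The vanishing of the bracket in (7) says exactly that this $\theta$ solves (2). For this choice, $\xi=\partial_t$ and $\beta=c\,dt$. Hence
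$$E=\nabla^g\ln(\nu/\rho)-ct\,\partial_t$$
is a soliton field on all of $M$, whatever the topology of $N$.

### Nil and Sol

For Nil, take
$$h=dx^2+dy^2,\quad \rho=\sigma=1,\quad n=-\tfrac12(x^2+y^2),\quad A=\tfrac32,\quad \theta=dt+x\,dy .$$
Then $T=0$, $c=2$ and $\beta=d(2t+xy)$. This gives $E=-x\partial_x-y\partial_y-2t\partial_t$.

For Sol, take
$$h=dx^2+e^{2x}dy^2,\quad r=x,\quad n=-x,\quad \sigma=0,\quad A=2,\quad \theta=e^{-x}dt .$$
Then $T=0$, $c=4$ and $\beta=4\,dt$. This gives $E=-2\partial_x-4t\partial_t$.

These are the two non-gradient soliton fields found in [BD].
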